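\documentclass[journal]{IEEEtran}
\usepackage{cite}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}
\DeclareMathOperator{\cost}{cost}
\newcommand{\CT}{C_{\mathrm{T}}}
\newcommand{\CG}{C_{\mathrm{G}}}
\newcommand{\CBR}{C_{\mathrm{BR}}}
\newcommand{\eps}{\varepsilon}

\title{Exactly How Much Can Helper Node Selection Improve Regenerating Codes in Large Networks?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A regenerating code (RC) repairs a failed node from $d$ helpers and keeps a file recoverable from any $k$ of its $n$ nodes. Ahmad and Wang determined the $(n,k,d)$ values for which a careful choice of helpers beats a blind one. They left open how large the optimal gain is and which scheme attains it. This paper answers both questions for large networks.

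For $d\geq3$, every $k$, and every sufficiently large $n$ divisible by $d+1$, we find the entire optimal storage-bandwidth tradeoff over all history-dependent helper selection schemes. It is the better of two explicit curves, given by disjoint repair groups and by helper graphs without short cycles. When a node stores at least twice what one helper sends, the second curve is optimal and no divisibility is needed. For $d=2$ the two-curve answer is false, and we show that odd cycles supply exactly the missing schemes. For networks of any size, we reduce the minimum-bandwidth point to an extremal graph problem and determine the whole tradeoff when $n=d+2$, where history-dependent selection can beat every fixed selection. Linear codes over finite fields attain these tradeoffs.
\end{abstract}

\section{Introduction}\label{sec:intro}
\IEEEPARstart{A}{distributed} storage network survives only if it keeps replacing the nodes that it loses. In the model of regenerating codes (RCs) \cite{dimakis}, every node stores an amount $\alpha$ of data, and a \emph{newcomer} is built by downloading an amount $\beta$ from each of $d$ \emph{helpers}. The classical tradeoff between $\alpha$ and $\beta$ assumes that the newcomer must accept any $d$ helpers, which is known as \emph{blind repair (BR)}. A newcomer that picks its helpers can protect a larger file with the same resources.

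Which helpers are best depends on the resources. Take a large network with $d=3$ in which any $k=13$ nodes must recover the file. One design splits the network into groups of four nodes that repair each other. Another places the nodes on a graph with no short cycle and repairs each node from three neighbors. At $\alpha=\beta$, BR protects a file of size $3\beta$, the groups protect $10\beta$, and the graph protects $9\beta$. At $\alpha=3\beta$ the three sizes are $6\beta$, $21\beta$, and $27\beta$. Neither design dominates the other. One may thus expect a hybrid, or a rule that reacts to past failures, to beat both somewhere in between.

Ahmad and Wang \cite{aw14,aw18} gave a necessary and sufficient condition on $(n,k,d)$ for some helper selection scheme to beat BR. Their condition tells whether the gain is zero, but not how large it is. They bounded the gain from below by their \emph{family repair (FR)} and \emph{family-plus} schemes, proved these optimal for special parameters, and posed the design of an optimal scheme as an open problem.

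In this work we compute the optimal gain exactly for large networks. For $d\geq3$, no hybrid and no adaptive rule beats the better of the two designs above, for any $k$, $\alpha$, and $\beta$. For $d=2$, disjoint odd cycles can beat both, and nothing beats the best of them. The main work lies in the converse, which has to cover schemes that remember the whole failure history. We break the network into minimal self-repairing parts and show that each part resembles one of these designs.

We do not obtain a formula for all $n$. Our exact results for large networks need a divisibility condition when $\alpha<2\beta$, and among small networks we settle only the cases in Section~\ref{subsec:small}. That section also shows that a formula for all $n$ would decide whether the Moore graph of degree $57$ exists.

\section{Problem Statement}\label{sec:problem}
\subsection{Dynamic and Stationary Helper Selection}
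The network has $n$ \emph{positions}, each held by one \emph{active} node, with $1\leq k\leq n$ and $1\leq d\leq n-1$. The first $n$ nodes are the \emph{initial} nodes. Nodes fail one at a time, and a newcomer takes the position of each failed node. A \emph{dynamic} scheme chooses the $d$ helpers of the newcomer among the other active nodes as an arbitrary function of the failures so far. A \emph{stationary} scheme fixes a set $D_i$ of $d$ helper positions for each position $i$. Repair is functional. We write $(x)^+=\max(x,0)$, and $1_{\{B\}}$ is the indicator of $B$.

\subsection{Information Flow Graphs and Known Results}
In the information flow graph (IFG) of a failure history \cite{dimakis}, each node is an edge of capacity $\alpha$ from an input vertex to an output vertex. The source feeds the initial nodes with infinite capacity, each helper feeds its newcomer with capacity $\beta$, and a data collector reads $k$ active nodes.

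Let $T$ be the set of nodes, active or not, whose output vertices lie on the collector's side of a cut. Let $z_T(v)$ be the number of helpers of $v$ that belong to $T$. Placing each input vertex on its cheaper side gives the cut value
\begin{align}\label{eq:cost}
\cost(T)=\sum_{v\in T}\min\big(\alpha,(d-z_T(v))\beta\big),
\end{align}
where the term of an initial node is read as $\alpha$. Let $C_A$ be the minimum of $\cost(T)$ over all histories of scheme $A$ and all $T$ containing $k$ simultaneously active nodes. No code using $A$ protects a file larger than $C_A$ \cite{ahlswede}, and Section~\ref{sec:codes} shows that this size is attained. The object of this paper is
\begin{align}
C=\max_{\text{dynamic }A}C_A .\nonumber
\end{align}

The value for BR is $\CBR=\sum_{j=0}^{k-1}\min(\alpha,(d-j)^+\beta)$ \cite{dimakis}. By \cite[Proposition~1]{aw14}, $C=\CBR$ holds for all $(\alpha,\beta)$ if and only if $k\leq\lceil n/(n-d)\rceil$, or $d=1$, $k=3$, and $n$ is odd. We seek the value of $C-\CBR$.

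If $\alpha<\beta$, every term in \eqref{eq:cost} is $0$ or $\alpha$, so lowering $\beta$ to $\alpha$ changes nothing. If $\alpha>d\beta$, lowering $\alpha$ to $d\beta$ changes only the terms of initial nodes. This does not affect $C$, since we may first fail every node once and regard the newcomers, each of cost at most $d\beta$, as initial. Without loss of generality, we therefore assume throughout that
\begin{align}\label{eq:range}
\beta\leq\alpha\leq d\beta .
\end{align}

\subsection{Comparison to Earlier Work}
The schemes that turn out to be optimal are not new. Disjoint repair groups are standard in locally repairable codes \cite{gopalan,papailiopoulos}. Fractional repetition codes \cite{rouayheb} work at $\alpha=d\beta$, and Silberstein and Etzion \cite{silberstein} showed that graphs of large girth and Tur\'an graphs are optimal within that class of codes. Our contribution is optimality among all dynamic schemes, along the whole tradeoff.

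Hollmann \cite{hollmann13,hollmann14} phrased dynamic selection as a game between a player who fails nodes and one who repairs them. He bounded the overall coding rate for $\alpha=\beta$, for $\alpha=d\beta$, and for $d=2$. Reference \cite{aw14} proves FR optimal for even $n=d+2$ with $k=n/2+1$. It also uses Hollmann's bound to prove family-based schemes optimal for $k=n-1$ and $\alpha=d\beta$ under divisibility conditions. Dynamic selection is known to beat stationary selection when some nodes are temporarily unavailable \cite{awun}; our model has no unavailable nodes.

Our converse grows a set by adding one repair group at a time, as in the distance bound of \cite{gopalan}. Its key step, Lemma~\ref{lem:brooks}, is analogous to Brooks' theorem \cite{brooks}, in which cliques and odd cycles are also the exceptional cases.

\section{Preview of the Results}\label{sec:preview}
\emph{Result~1:} Let $(k,d)=(13,3)$, and let $n$ be a large multiple of $12$. Then $C=7\alpha+3\beta$ for $\beta\leq\alpha\leq\frac32\beta$, and $C=9\alpha$ for $\frac32\beta\leq\alpha\leq3\beta$. The family-plus scheme protects at most $7\alpha$.

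\emph{Result~2:} Let $(k,d)=(9,2)$ and $(\alpha,\beta)=(3,2)$, and let $n$ be a large multiple of $15$. Triangles and long cycles both protect a file of size $15$. Disjoint pentagons protect $16$, which is optimal.

\emph{Result~3:} For $(n,k,d)=(20,10,10)$, the optimal scheme was listed as unknown in \cite{aw14}. At $\alpha=d\beta$, FR is optimal and $C=75\beta$. For the same $k$ and $d$ and large $n$, the optimum rises to $91\beta$. BR gives $55\beta$.

\emph{Result~4:} For $(n,k,d)=(7,5,5)$ and $\alpha=4\beta$, we have $C=15\beta$. No stationary scheme exceeds the BR value $14\beta$.

\section{The Main Results}\label{sec:results}
\subsection{By How Much Do Good Helpers Improve a Large Network?}
Write $k-1=ud+s$ with $0\leq s<d$, and $k=w(d+1)+t$ with $0\leq t\leq d$. Define the \emph{tree value} and the \emph{group value} by
\begin{align}
\CT(k)&=(k-1-u)\alpha+\min\big(\alpha,(d-s)\beta\big),\nonumber\\
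\CG(k)&=w\sum_{j=1}^{d}\min(\alpha,j\beta)+\sum_{j=0}^{t-1}\min\big(\alpha,(d-j)\beta\big).\nonumber
\end{align}
We set $\CT(0)=0$, and we omit the argument when it is $k$.

\begin{proposition}\label{prop:main}
Let $d\geq3$ and $n\geq2k^3$. Then
\begin{align}\label{eq:main}
C\leq\max(\CT,\CG).
\end{align}
If $n\geq2(4d)^k$, and either $d+1$ divides $n$ or $\CT\geq\CG$, then equality holds and a stationary scheme attains it.
\end{proposition}

Under these conditions the exact gain of helper selection is $\max(\CT,\CG)-\CBR$. For $\alpha\geq2\beta$ the answer is simpler, and the converse holds for every $n$.

\begin{proposition}\label{prop:tree}
Let $d\geq2$ and $\alpha\geq2\beta$. Then $C\leq\CT$. Equality holds if some graph on $n$ vertices has minimum degree at least $d$ and girth greater than $k$, and in particular if $n\geq2(4d)^k$.
\end{proposition}

The threshold $2\beta$ is sharp: for $k=2d+1$ and $\alpha<2\beta$, we have $\CG-\CT=2\beta-\alpha>0$.

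Inequality \eqref{eq:main} fails for $d=2$. For odd $b\geq3$, write $k=fb+y$ with $0\leq y<b$ and put
\begin{align}
C_b=f\Big(\frac{b-1}{2}\,\alpha+\beta\Big)+\CT(y).\nonumber
\end{align}
For $d=2$ we have $C_3=\CG$, and $C_b=\CT$ whenever $b>k$.

\begin{proposition}\label{prop:two}
Let $d=2$ and $n\geq2k^3$. Then $C\leq\max_bC_b$, where $b\geq3$ is odd. Equality holds if $n$ is a multiple of a maximizing $b$.
\end{proposition}

Section~\ref{sec:proofs} proves these three propositions. The case $d=1$ is elementary. Repeatedly failing a node outside the earlier newcomer-helper pairs gives $C\leq\lceil k/2\rceil\alpha$, and for even $n$ disjoint pairs attain this.

\subsection{The Optimal Schemes}
A simple graph on the $n$ positions with minimum degree at least $d$ yields a stationary scheme: let $D_i$ be any $d$ neighbors of $i$.

\begin{proposition}\label{prop:schemes}
The following schemes $A$ have the stated values.
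\begin{enumerate}
\item A graph of girth greater than $k$ gives $C_A\geq\CT$. Such a graph exists if $n\geq2(4d)^k$.
\item Disjoint cliques of size $d+1$ give $C_A\geq\CG$.
\item For $d=2$, disjoint cycles of odd length $b$ give $C_A\geq C_b$.
\item If $\alpha\leq2\beta$, then for every $n$ some stationary scheme gives $C_A\geq\CG-(2\alpha-\beta)$.
\end{enumerate}
\end{proposition}

Appendix~\ref{app:schemes} contains the proof. Part~2 and Proposition~\ref{prop:tree} together imply $\CT\geq\CG$ for $\alpha\geq2\beta$.

\begin{remark}
For $d\geq3$ and large $n$, Proposition~\ref{prop:main} leaves the exact value open only when $\alpha<2\beta$, $\CG>\CT$, and $d+1$ does not divide $n$. Part~4 determines $C$ there to within $2\alpha-\beta$. The divisibility condition cannot simply be dropped. If $d+1$ does not divide $n$, then repeatedly failing a node outside the earlier repair groups (a newcomer with its helpers) eventually produces two groups that overlap. For $k=2d+1$ this gives $C\leq\CT$.
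\end{remark}

\subsection{Are Stationary Schemes Optimal in Small Networks?}\label{subsec:small}
At the minimum-bandwidth point they always are. Let $\mu(n,k,d)$ be the least $m$ such that some simple graph on $n$ vertices, of minimum degree at least $d$, has at most $m$ edges on every set of $k$ vertices. Let $t_c(k)$ be the number of edges of the balanced complete $c$-partite graph on $k$ vertices.

\begin{proposition}\label{prop:mbr}
If $\alpha=d\beta$, then $C=(kd-\mu(n,k,d))\beta$, and a stationary scheme attains this value. If $c=n/(n-d)$ is an integer, then $\mu(n,k,d)=t_c(k)$, and FR is optimal at this point for every $k$.
\end{proposition}

Appendix~\ref{app:mbr} contains the proof.

\begin{remark}
For $d\geq3$, we have $\mu(n,4,d)=3$ exactly when some graph on $n$ vertices has minimum degree at least $d$ and girth at least $5$. For $n=d^2+1$ such a graph is a Moore graph \cite{hoffman}. Hence, for $(n,k,d)=(3250,4,57)$ and $\alpha=d\beta$, we have $C=225\beta$ if and only if the Moore graph of degree $57$ exists. That question is open \cite{ishida}.
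\end{remark}

Away from the minimum-bandwidth point, history can help. This already shows in the smallest networks in which a newcomer has a choice.

\begin{proposition}\label{prop:dense}
Let $n=d+2$ and $k\leq n-1$. Put $\nu_0=\lceil n/2\rceil$ and $\nu_p=\lfloor(n-p)/2\rfloor$ for $p\geq1$. Then
\begin{align}\label{eq:dense}
C=\min_{0\leq p\leq k}\Big\{p\alpha+\beta\!\sum_{j=p+1}^{k}\!(n-1-j)+\beta(k-p-\nu_p)^+\Big\}.
\end{align}
For even $n$, FR attains this value.
\end{proposition}

\begin{corollary}\label{cor:gap}
For $(n,k,d)=(7,5,5)$ and $\alpha=4\beta$, we have $C=15\beta$, while $C_A\leq14\beta$ for every stationary scheme $A$.
\end{corollary}

Appendix~\ref{app:dense} proves both statements.

\section{Some Major Proofs}\label{sec:proofs}
In this section $d\geq2$, $\beta=1$, $a=\alpha\in[1,d]$, and $\eps=a-1$. We fix a dynamic scheme and choose the failures ourselves. A position is identified with its active node when no confusion can arise.

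\subsection{Loss, Stars, and Clusters}
The \emph{loss} of a set $W$ of active nodes is
\begin{align}
\ell(W)=a|W|-\cost(W)=\sum_{v\in W}\big(z_W(v)-d+a\big)^+,\nonumber
\end{align}
where $z_W(v)=0$ for an initial node. The loss of $W$ does not change while no member of $W$ fails. Adding nodes never lowers the loss, and the loss of a disjoint union is at least the sum of the losses. Thus, to prove $C_A\leq ka-L$, it suffices to reach a set of at most $k$ active nodes with loss at least $L$.

For integers $x\geq0$, let
\begin{align}
h(x)=a\lfloor x/d\rfloor+\big((x\bmod d)-d+a\big)^+.\nonumber
\end{align}
Then $h(x+d)=h(x)+a$ and $0\leq h(x+1)-h(x)\leq1$. Moreover, $\CT(k)=ka-h(k-1)$. For $a\leq2$ we have $\CG=ka-g$, where
\begin{align}
g=w(a+\eps)+1_{\{t=d\}}\eps .\nonumber
\end{align}

\begin{definition}
A \emph{star} is an active node, its \emph{center}, together with its $d$ helpers, all still active. A \emph{broken star} is an active node, its center, together with its active helpers, when exactly one of its helpers has failed. A \emph{twin} is a star that contains a broken star.
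\end{definition}

A node is the center of at most one star or broken star. So a set containing $J$ stars and $J'$ broken stars has loss at least $Ja+J'\eps$. Every newcomer is born as the center of a star.

A family of stars is \emph{connected} if it can be ordered so that each star after the first meets an earlier one. The union $P$ of a connected family of $J\geq1$ stars is a \emph{cluster}, and $|P|\leq Jd+1$. The cluster is \emph{heavy} if $|P|\leq Jd$ or $\ell(P)\geq Ja+1$. A heavy cluster stays heavy when we add a star that meets it and whose center lies outside it.

\begin{lemma}\label{lem:cluster}
(a) A cluster with at least $y\geq1$ nodes contains $y$ nodes of loss at least $h(y-1)$. (b) Disjoint heavy clusters with at least $k$ nodes in total contain $k$ nodes of loss at least $h(k-1)$.
\end{lemma}
\begin{IEEEproof}
(a) Write $y-1=jd+r$ with $0\leq r<d$. The family has at least $j$ stars, and at least $j+1$ if $r>0$. Take its first $j$ stars, or one node of its first star if $j=0$. These are at most $jd+1$ nodes. If $r>0$, the next star meets them, so by adding at most $r$ nodes we include its center and $r$ of its helpers. The loss is at least $ja+(r-d+a)^+=h(y-1)$. Add further nodes of the cluster to reach size $y$.

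(b) A heavy cluster $P$ satisfies $h(x+|P|)\leq h(x)+\ell(P)$ for all $x\geq0$. Take whole clusters, followed by $y\geq1$ nodes of one more cluster chosen by (a), for a total of $k$ nodes. Apply the inequality once for each whole cluster, starting from $x=y-1$.
\end{IEEEproof}

\subsection{Minimal Self-Repairing Sets}
\begin{definition}
After a given history, a nonempty set $Z$ of positions is \emph{closed} if, in every continuation in which only positions of $Z$ fail, all helpers are chosen from $Z$. A closed set $Z$ is a \emph{block} if no such continuation makes a proper subset of $Z$ closed.
\end{definition}

Both properties persist under failures inside $Z$. When discussing a block $Z$, we fail only positions of $Z$, and we count only stars and broken stars contained in $Z$. The block is \emph{rich} if we can reach a state in which some $j\geq1$ stars cover at most $jd$ nodes. One of the connected components of these stars then forms a heavy cluster. Otherwise the block is \emph{poor}: at all times, any $j\geq1$ stars cover at least $jd+1$ nodes.

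\begin{lemma}\label{lem:poor}
A poor block $Z$ has $id+1$ positions for some $i\geq1$, and we can reach a state with exactly $i$ stars. In every such state, called a \emph{full} state, the following hold.
\begin{enumerate}
\item[(a)] The stars form a connected family that covers $Z$.
\item[(b)] A star meets the union of any connected family of other stars in at most one node.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
Start with a set $V$ consisting of one node of $Z$. While $V\neq Z$, the set $Z\setminus V$ is not closed. Hence failures in $Z\setminus V$ produce a newcomer with a helper in $V$. Add its star to $V$, which adds at most $d$ nodes. We end with some number $i\geq(|Z|-1)/d$ of stars covering $Z$. Since $Z$ is poor, $|Z|=id+1$, and there are never more than $i$ stars.

Any $i$ stars cover at least $id+1$ nodes, hence all of $Z$. If they split into two families with disjoint unions, they would cover at least $id+2$ nodes. This proves (a). If (b) failed for a connected family of $j$ stars, we would have $j+1$ stars on at most $(jd+1)+(d-1)$ nodes, which is impossible in a poor block.
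\end{IEEEproof}

In a full state, call a node \emph{exposed} if it lies in exactly one star and is not the center of that star. To \emph{slide} a star $S$ means to fail an exposed node $v$ of $S$. This turns $S$ into the broken star $S\setminus\{v\}$. All other stars survive, as do all broken stars not containing $v$. The newcomer forms a new star, so the state is full again. By Lemma~\ref{lem:poor}(a), the new star contains every position that lay only in $S$.

\begin{lemma}\label{lem:brooks}
Let $Z$ be a poor block with $id+1$ positions.
\begin{enumerate}
\item[(a)] We can reach a full state in which some star and some broken star together have at most $d+2$ nodes.
\item[(b)] If $d\geq3$ and no twin can be reached in $Z$, then $i\geq2$, and we can reach a full state with at least $\min(i,d)$ broken stars.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
If $i=1$, one slide from a full state produces a twin. So let $i\geq2$ and fix a full state. Let $\sigma(S)\geq1$ be the number of nodes of the star $S$ that lie in another star. If node $v$ lies in $m_v$ stars, then
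\begin{align}\label{eq:overlap}
\sum_{v\in Z}(m_v-1)=i(d+1)-|Z|=i-1 .
\end{align}
Since $m_v\leq2(m_v-1)$ for $m_v\geq2$, we get $\sum_S(\sigma(S)-1)\leq i-2$. Number the stars $S_1,\dots,S_i$ in nondecreasing order of $\sigma$. Then
\begin{align}\label{eq:sigma}
\sigma(S_l)\leq l-1\qquad\text{for }2\leq l\leq i,
\end{align}
since otherwise the sum would be at least $(i-l+1)(l-1)\geq i-1$. In particular $\sigma(S_1)=\sigma(S_2)=1$. The star $S_l$ has at least $d-\sigma(S_l)$ exposed nodes.

For (a), slide $S_1$. The new star contains the $d$ positions that lay only in $S_1$. Together with the new broken star it therefore has at most $d+2$ nodes.

For (b), let $m=\min(i,d)$. Call a node \emph{fresh} if it is exposed in the fixed state and has not been included in any new star. We slide each of $S_1,\dots,S_m$ at most once, always at a fresh node. Such a slide preserves the broken stars that we created earlier, because they are subsets of other original stars. By Lemma~\ref{lem:poor}(b), a slide takes at most one fresh node from each other original star.

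Slide $S_m,S_{m-1},\dots,S_3$ in this order. This is possible because $S_l$ starts with at least $d-l+1$ fresh nodes by \eqref{eq:sigma}, and at most $d-l$ slides precede it. Afterwards $S_1$ and $S_2$ each have at least $d-m+1\geq1$ fresh nodes. If one of them has at least two, slide the other one first and then this one. We obtain $m$ broken stars.

In the remaining case $m=d$, and each of the $d-2$ new stars took a fresh node from both $S_1$ and $S_2$. The first new star forms a connected family with $S_1$ and $S_2$. If $d\geq4$, the second new star meets this family in two nodes, contradicting Lemma~\ref{lem:poor}(b).

Hence $d=3$ and $i\geq3$. Also $S_1\cap S_2=\emptyset$, again by Lemma~\ref{lem:poor}(b). We now use a different continuation from the fixed state: slide $S_1$ and then $S_2$. This creates two disjoint broken stars with three nodes each. By \eqref{eq:overlap}, the resulting full state has at least $(3i+1)-(i-1)-i\geq5$ exposed nodes. If one of them lies outside both broken stars, a slide at that node creates a third broken star, and we are done.

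Otherwise one of the two broken stars, say $B$, consists of three exposed nodes. They do not lie in a single star, as there is no twin. We can name them $v,x,x'$ so that $x$ and $x'$ lie in a connected family that omits the star of $v$. Indeed, if two of them share a star, take these as $x$ and $x'$. If not, take a shortest path of intersecting stars joining any two of their three stars; it avoids the third.

Slide at $v$. This destroys $B$, keeps the other broken star, and creates a new one. By Lemma~\ref{lem:poor}(b), the new star misses $x$ or $x'$. That node is still exposed and lies in neither of the two broken stars. A slide at it creates the third.
\end{IEEEproof}

\subsection{Partitioning the Network}
\begin{lemma}\label{lem:partition}
We can reach a state in which the active nodes are partitioned into clusters, each formed as follows. A block is found. We steer it into a reachable state of our choice and pick a cluster inside it, the \emph{seed}. Then zero or more stars are added, each meeting the current cluster and having its center outside it.
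\end{lemma}
\begin{IEEEproof}
We work in rounds and \emph{freeze} nodes, meaning that we never fail them again. At the start of a round the set $U$ of unfrozen positions is closed; initially it is the whole network. Among all continuations inside $U$ and all subsets of $U$ that are closed after them, choose one with the smallest subset. That subset is a block. Steer it as desired and freeze the seed.

While the set of unfrozen positions is nonempty and not closed, fail unfrozen nodes until a newcomer has a frozen helper, and freeze its star. Since $U$ is closed, this star lies in $U$. Hence it meets the current cluster and avoids the earlier ones. When this stops, either every node is frozen or the next round can begin.
\end{IEEEproof}

\subsection{Proof of Proposition~\ref{prop:tree}}
Here $\eps\geq1$. Apply Lemma~\ref{lem:partition}. In a rich block, take a heavy cluster as the seed. In a poor block, take the whole block in the state of Lemma~\ref{lem:brooks}(a). Its loss is at least $ia+\eps\geq ia+1$, so it is heavy too. All clusters of the partition are then heavy, and Lemma~\ref{lem:cluster}(b) gives $C\leq\CT$. The equality statement follows from Proposition~\ref{prop:schemes}. \hfill\IEEEQED

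\subsection{Proof of Propositions~\ref{prop:main} and~\ref{prop:two}}
The equality statements follow from the upper bounds and Proposition~\ref{prop:schemes}. By Proposition~\ref{prop:tree}, it remains to prove the upper bounds for $1\leq a<2$. Apply Lemma~\ref{lem:partition}, assigning to each block a \emph{kind} and a seed as follows.
\begin{itemize}
\item A rich block is of kind ``rich.'' Its seed is a heavy cluster.
\item For $d\geq3$, a poor block in which a twin can be reached is of kind ``twin.'' Its seed is a twin.
\item Any other block is of kind $i$, where $id+1$ is its size, and its seed is the whole block. For $d=2$ we use the state of Lemma~\ref{lem:brooks}(a). For $d\geq3$, successive blocks of kind $i$ alternate between the states of Lemma~\ref{lem:brooks}(a) and (b).
\end{itemize}
If some cluster has at least $k$ nodes, Lemma~\ref{lem:cluster}(a) gives $C_A\leq\CT$. Otherwise there are more than $n/k\geq2k^2$ clusters, and every block of kind $i$ has $id+1<k$. At most $k$ kinds occur, so some kind occurs at least $2k$ times. We use only seeds of that kind.

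\underline{Case 1:} The kind is ``rich.'' Lemma~\ref{lem:cluster}(b) gives $C_A\leq\CT$.

\underline{Case 2:} The kind is ``twin.'' Take $w$ twins and, if $t=d$, the broken star in one more. These are at most $k$ nodes with loss at least $g$, so $C_A\leq\CG$.

\underline{Case 3:} $d=2$ and the kind is $i$. Put $b=2i+1$ and write $k=fb+y$ with $0\leq y<b$. A whole seed costs at most $ba-ia-\eps=ia+1$. Take $f$ whole seeds and, by Lemma~\ref{lem:cluster}(a), $y$ nodes of cost at most $\CT(y)$ from another. This gives $C_A\leq C_b$ and completes the proof for $d=2$.

\underline{Case 4:} $d\geq3$ and the kind is $i\leq d$. We have $k$ \emph{large} sets of $id+1$ nodes with loss at least $i(a+\eps)$, and $k$ \emph{small} sets of at most $d+2$ nodes with loss at least $a+\eps$. All of them are disjoint. If $w<i$, one large set has fewer than $k$ nodes and loss at least $g$.

If $w\geq i$, write $w=fi+r$ with $f\geq1$ and $0\leq r\leq i-1$. Take $f$ large and $r$ small sets. Their loss is at least $w(a+\eps)$, and their size is at most
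\begin{align}
w(d+1)-f(i-1)+r\leq w(d+1).\nonumber
\end{align}
If $t=d$, add a broken star from an unused seed. In both situations $C_A\leq\CG$.

\underline{Case 5:} $d\geq3$ and the kind is $i>d$. We have $k$ seeds of $id+1$ nodes with loss at least $ia+d\eps$. If $d\eps\geq1$, they are heavy, and Lemma~\ref{lem:cluster}(b) gives $C_A\leq\CT$.

Suppose $d\eps<1$, that is, $a>(d+1)\eps$. Write $k=f(id+1)+y$ with $f\geq1$ and $1\leq y\leq id+1$, and write $y-1=jd+r$ with $0\leq r<d$. Take $f$ whole seeds, and $y$ nodes of another by Lemma~\ref{lem:cluster}(a). The loss is at least $L=Na+N'\eps$, where
\begin{align}
N=fi+j,\qquad N'=fd+1_{\{r=d-1\}}.\nonumber
\end{align}
We have $k=Nd+f+r+1$. Since $f\leq N$, this gives $k\leq N(d+1)+d$, and so $N\geq w$. Since $fd\geq f+d-1$, we also have $N'\geq f+r+1$, and so $Nd+N'\geq k$. Therefore
\begin{align}
L-g&=(N-w)a+\big(N'-w-1_{\{t=d\}}\big)\eps\nonumber\\
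&\geq\eps\big[(N-w)(d+1)+N'-w-1_{\{t=d\}}\big]\nonumber\\
&=\eps\big[Nd+N'-w(d+1)+(N-w)-1_{\{t=d\}}\big]\nonumber\\
&\geq\eps\big[t-1_{\{t=d\}}\big]\geq0 .\nonumber
\end{align}
Thus $C_A\leq\CG$, which completes the proof. \hfill\IEEEQED

\section{Linear Codes That Attain the Tradeoff}\label{sec:codes}
Reference \cite{aw14} assumes that the min-cut value of a scheme is attained over some finite field, and proves this at the minimum-bandwidth points of its own schemes. Wu's argument for BR \cite{wu} adapts to every scheme, as we now verify.

\begin{proposition}\label{prop:codes}
Let $\alpha$, $\beta$, and $\mathcal{M}$ be positive integers with $\mathcal{M}\leq C_A$. Over any finite field with more than $2\alpha(\alpha+1)^n$ elements, some linear functional-repair code using scheme $A$ protects $\mathcal{M}$ symbols against every failure history.
\end{proposition}
\begin{IEEEproof}
Each node stores $\alpha$ coding vectors of length $\mathcal{M}$. Call $\mathbf{x}\in\{0,\dots,\alpha\}^n$ \emph{feasible} if $\sum_ix_i\leq\mathcal{M}$ and an integral flow in the current IFG delivers $x_i$ units to the output vertex of the active node at position $i$, for all $i$. We maintain the following invariant: for each feasible $\mathbf{x}$, the first $x_i$ vectors of the nodes $i=1,\dots,n$ are jointly independent. Initially, $n\alpha$ Vandermonde vectors ensure this.

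Let position $v$ be repaired, and let $\mathbf{x}'$ be feasible afterwards. Suppose its flow sends $b_i\leq\beta$ units from node $i$ to the newcomer, so that $\sum_ib_i=x'_v$. Then the vector with $x_v=0$ and $x_i=x'_i+b_i$ for $i\neq v$ was feasible before. If each helper forwards its vectors $x'_i+1,\dots,x_i$ and the newcomer stores these first, the invariant holds for $\mathbf{x}'$. Hence a certain minor, as a polynomial in the repair coefficients, is nonzero, and its degree is at most $2\alpha$.

The product of these minors over all feasible $\mathbf{x}'$ has degree less than the field size. Some choice of coefficients therefore makes it nonzero and restores the invariant. Finally, the max-flow min-cut theorem gives every collector a feasible $\mathbf{x}$ of sum $\mathcal{M}$ supported on its $k$ nodes, so it can decode.
\end{IEEEproof}

\section{Conclusion}\label{sec:conc}
We have determined how much helper selection improves RCs in large networks. Subject to a divisibility condition when $\alpha<2\beta$, the optimum for $d\geq3$ is attained by repair groups or by a graph of large girth, and the optimum for $d=2$ by cycles. Under these conditions, knowing the failure history brings no gain, although it can in small networks. The exact correction for indivisible $n$ remains open. So does the tradeoff for general small $n$, which contains the existence problem for Moore graphs.

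\appendices
\section{Proof of Proposition~\ref{prop:schemes}}\label{app:schemes}
We first show that every stationary scheme satisfies
\begin{align}\label{eq:stationary}
C_A=\min_{(r_1,\dots,r_k)}\sum_{j=1}^{k}\min\big(\alpha,(d-z_j)\beta\big),
\end{align}
where the $r_j$ are distinct positions and $z_j=|D_{r_j}\cap\{r_1,\dots,r_{j-1}\}|$. This extends \cite[Propositions~2 and~3]{aw14}. Failing $r_1,\dots,r_k$ in order proves ``$\leq$.'' Conversely, given $T$, keep the oldest node of $T$ at each position, and list these nodes from oldest to youngest. There are at least $k$ of them. A helper in $T$ of the $j$-th one is older than it, so its position occurs earlier in the list. Hence the $j$-th node costs at least the $j$-th term of \eqref{eq:stationary}.

\emph{Part 1:} Any $k$ vertices span a forest, so $\sum_jz_j\leq k-1$, and $0\leq z_j\leq d$. By concavity, the sum in \eqref{eq:stationary} is smallest when $u$ of the $z_j$ equal $d$, one equals $s$, and the rest are $0$. This gives $\CT$.

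Graphs of large girth are classical \cite{erdos}, and the following greedy construction suffices. For $k=1$ any graph will do, so let $k\geq2$. Start with no edges. While some vertex $v$ has degree less than $d$, join it to a vertex of degree less than $4d$ at distance at least $k$ from $v$. At most $nd$ edges are ever added, so at most $n/2$ vertices have degree $4d$. Fewer than $(4d)^k\leq n/2$ vertices lie within distance $k-1$ of $v$. Hence a choice always exists, and no cycle of length at most $k$ is created.

\emph{Part 2:} The successive positions taken from one clique cost $\min(\alpha,(d-j)\beta)$ for $j=0,1,\dots$. These costs are nonincreasing, so the sum is smallest when the cliques are filled one at a time. This gives $\CG$.

\emph{Part 3:} Let $\beta=1$ and $a=\alpha\in[1,2]$. A whole cycle has $\sum z_j=b$, so by concavity it costs at least $\frac{b-1}{2}a+1=\frac{ab}{2}+1-\frac a2$. A proper subset of a cycle with $y\geq1$ nodes spans a forest. It costs at least $\CT(y)=\frac{ay}{2}+\delta(y)$, where $\delta(y)=\frac a2$ for odd $y$ and $\delta(y)=1$ for even $y$. Put $\delta(0)=0$.

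Consider two nonempty proper subsets of different cycles, of sizes $y$ and $y'$. If $y+y'<b$, replace them by one subset of size $y+y'$, noting that $\delta(y+y')\leq1\leq\delta(y)+\delta(y')$. Otherwise replace them by a whole cycle and a subset of size $y+y'-b$. Then $1-\frac a2+\delta(y+y'-b)$ equals $1$ if $y+y'$ is even, and is at most $2-\frac a2\leq1+\frac a2$ if $y+y'$ is odd. In both cases it is at most $\delta(y)+\delta(y')$. So these replacements never raise the lower bound, and they end at $C_b$.

\emph{Part 4:} Form as many disjoint cliques as possible. Complete the leftover positions to a set of size $d+1$ using members of one clique, and repair each leftover position from the rest of this set. In any ordering, the last leftover position costs at least $0$, the one before it at least $\beta$, and all earlier ones $\alpha$. The other positions fall short of $\alpha$ each by at most $k\alpha-\CG$ in total, by Part~2. Hence $C_A\geq\CG-(2\alpha-\beta)$. \hfill\IEEEQED

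\section{Proof of Proposition~\ref{prop:mbr}}\label{app:mbr}
Define the \emph{live graph} on the active nodes by joining two nodes when one was a helper of the other. Failing a node removes its edges and adds $d$ new ones. So failing a node of degree less than $d$ increases the number of edges. Repeating this, we reach a live graph of minimum degree at least $d$. Some $k$ of its vertices span at least $\mu$ edges, and they cost at most $(kd-\mu)\beta$. Conversely, a graph attaining $\mu$ gives $\sum_jz_j\leq\mu$ in \eqref{eq:stationary}.

Now let $c=n/(n-d)$ be an integer. FR is the scheme of the complete $c$-partite graph with parts of size $n-d$, which shows $\mu\leq t_c(k)$. For the reverse inequality we use a standard deletion argument \cite{dirac}. A graph of minimum degree at least $d$ has at least $nd/2=t_c(n)$ edges. A graph with $j$ vertices and exactly $t_c(j)$ edges has a vertex of degree at most $\lfloor2t_c(j)/j\rfloor=t_c(j)-t_c(j-1)$. Discarding surplus edges and deleting such a vertex, for $j=n,\dots,k+1$, leaves $k$ vertices with at least $t_c(k)$ edges. \hfill\IEEEQED

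\section{Proof of Proposition~\ref{prop:dense} and Corollary~\ref{cor:gap}}\label{app:dense}
Let $\beta=1$ and $a=\alpha\geq1$.

\emph{Converse:} We grow a set $Q$ of positions, failing only members of $Q$. A \emph{gap} is a pair of active nodes, at least one of them in $Q$, that is not an edge of the live graph. A newcomer lies in exactly one gap. So failing a member of $Q$ that lies in two or more gaps lowers the number of gaps. We do this whenever possible.

We keep the number of gaps at most $\lceil|Q|/2\rceil$ as follows. If some gap has an end outside $Q$, add that end to $Q$ and fail it; the number of gaps does not grow. Otherwise the gaps form a matching inside $Q$, so there are at most $\lfloor|Q|/2\rfloor$ of them. Add any position and fail it, which creates one more gap.

Stop when $|Q|=n-p$. There are at most $\lceil(n-p)/2\rceil$ gaps, and at most $\lfloor n/2\rfloor$ if $p=0$. In either case this is $n-p-\nu_p$. Discard $n-k$ members of $Q$, each lying in a remaining gap as long as one exists. The remaining $k$ nodes contain at most $(k-p-\nu_p)^+$ gaps. The $p$ nodes outside $Q$ are initial and cost $a$ each. The others together cost at most $\sum_{j=p+1}^k(d-j+1)$ plus the number of gaps. This is the term of \eqref{eq:dense} with index $p$.

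\emph{The scheme:} Provide $\lfloor n/2\rfloor$ pairs of \emph{seats}, each seat holding one active node. If $n$ is odd, one active node, the \emph{spare}, has no seat. When a seated node fails, the newcomer takes its seat. When the spare fails, the oldest seated node becomes the spare and the newcomer takes the vacated seat. Ties among initial nodes are broken arbitrarily. The helpers are all other active nodes except the newcomer's partner. For even $n$ this is FR.

\emph{Its value:} Fix a history and a set $T$, and call the nodes of $T$ \emph{marked}. If $k$ initial nodes are marked, then $\cost(T)\geq ka$. Otherwise, follow the history until $k$ active nodes are marked for the first time. Treat each repair as a removal followed by an insertion.

List the marked initial nodes as $v_1,v_2,\dots$. For larger $j\leq k$, let $v_j$ be the newcomer that first brings the number of marked active nodes to $j$. It costs $\min(a,n-1-j+x_j)$, where $x_j=1$ if its partner is marked and $x_j=0$ otherwise. Suppose $L$ marked nodes fail in this period. Then there are $L$ further marked newcomers, each costing at least $\min(a,n-k)\geq1$.

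Since $n-1-j+x_j$ is nonincreasing in $j$, there is a $p$ such that exactly $v_1,\dots,v_p$ among the $v_j$ cost $a$. Let $X\leq k-p$ be the number of $j>p$ with $x_j=0$. Then
\begin{align}
\cost(T)\geq pa+\sum_{j=p+1}^k(n-1-j)+(k-p-X)+L,\nonumber
\end{align}
so it suffices to prove $X\leq\nu_p+L$.

Start counting just after the insertion of $v_p$, or at time $0$ if $p=0$ or $v_p$ is initial. Exactly $p$ active nodes are marked then. Call a pair of seats \emph{clean} if it holds no marked node, and let $E\leq\lfloor(n-p)/2\rfloor$ be the number of clean pairs at the start. Each index counted by $X$ uses up a clean pair. A pair becomes clean only through a \emph{departure}, in which a marked node leaves its seat. A departing node either fails during the period or is the spare at its end, so there are at most $L+1$ departures.

There are at most $L$ departures if no marked node becomes the spare. The same holds if the spare at the start is marked, since it must fail before any other node becomes the spare. In these cases $X\leq E+L\leq\nu_p+L$.

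In the remaining case $n$ is odd, the starting spare is unmarked, and some marked node becomes the spare. Then $E\leq(n-1-p)/2$, and we are done if $E<\nu_p$. This always holds for $p=0$. If $p\geq1$ and $E=\nu_p$, the $p$ marked nodes fill whole pairs at the start. A marked node becomes the spare only as the oldest seated node, so at least one of these $p$ nodes departs. The first of them to depart leaves a marked partner behind and creates no clean pair. Thus $X\leq\nu_p+L$ again, and \eqref{eq:dense} is proved.

\emph{The corollary:} Formula \eqref{eq:dense} gives $C=15$. In a stationary scheme, each position $v$ omits exactly one other position $o(v)$ from its helpers. Since $7$ is odd, $o$ is not an involution. So there are distinct positions $v$, $v'=o(v)$, and $v''=o(v')$. Pick a fourth position $x$. Choose a set $R$ of two positions outside $\{x,v,v'\}$ that contains $v''$, and also contains $o(x)$ unless $o(x)\in\{v,v'\}$. In \eqref{eq:stationary}, take the two positions outside $R\cup\{x,v,v'\}$, followed by $x,v,v'$. The sum is at most $4+4+3+2+1=14$. \hfill\IEEEQED

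\end{document}
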